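\documentclass{article}
\usepackage{amsmath, amssymb}

\title{Birational geometry of regular quadrics in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\P{\text{\bf P}}
\def\A{\text{\bf A}}
\def\F{\text{\bf F}}
\def\m{\mathfrak{m}}
\def\arrow{\rightarrow}
\def\qed{\ QED \vspace{.1in}}
\def\Sym{\text{Sym}}
\def\Pic{\text{Pic}}
\def\an{\text{an}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

When a smooth variety in characteristic 2 is fibered in quadrics, the
generic fiber is a regular scheme, but it need not be smooth over the
function field of the base. The failure is measured by the {\it rank }of
the quadric, by which we mean the rank of the associated alternating form.
The rank is even, and the non-smooth locus is either empty or of codimension
equal to the rank.

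Two problems organize the birational geometry of anisotropic quadrics over
a field. The quadratic Zariski problem \cite{Ohm} asks whether two quadrics
of the same dimension with rational maps in both directions are birational.
Totaro's ruledness conjecture \cite[Conjecture 6.1]{Totaro} says that
a quadric with first Witt index greater than 1 is ruled. Totaro settled both
for quadrics of rank 0, the quasilinear quadrics
\cite[Theorems 6.4 and 6.5]{Totaro}. His argument depends on the fact that
the rational points of a quasilinear quadric form a linear space,
which fails in positive rank.

In this paper we treat the next two ranks, for regular quadrics of any
dimension over any field of characteristic 2. We solve the quadratic Zariski
problem whenever one of the two quadrics is regular of rank 2; the other
quadric is arbitrary (Theorem \ref{main}). We also prove the ruledness
conjecture for all regular quadrics of rank at most 4
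(Corollary \ref{ruled}). In any rank, Theorem \ref{main} gives the full
conclusion of Totaro's theorems for every regular quadric whose anisotropic
part over its own function field is defined over the ground field.
In concrete terms, the regular quadrics of rank 2 are the
projective closures of the hypersurfaces
$$y^2+y=a+d_1x_1^2+\cdots+d_sx_s^2$$
with $d_2/d_1,\ldots,d_s/d_1$ 2-independent.

These results come from a classification. If a regular quadratic form of
rank 2 and another anisotropic form have stably birational quadrics, then the
forms are similar, or neighbors of the same Pfister form, or half-neighbors
(Theorem \ref{ranktwo}). A regular form of rank 4 with first Witt index 2 is
a Pfister neighbor (Theorem \ref{knebusch}). The difficulty is to produce
the Pfister form. We do that by a descent theorem (Theorem \ref{descent}).
The obstruction to descent lies in coherent local cohomology at points of
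codimension 2. Regularity makes it vanish at the smooth points, and leaves
a group of order at most 2 at the generic point of the non-smooth locus.

In characteristic not 2, Totaro's paper \cite{Totarobir} describes the
solution of the Zariski problem for forms of dimension at most 7, due to
Ahmad-Ohm, Roussey and others. It also extends the ruledness conjecture from
dimensions at most 9 to dimensions 10 and 14 and odd dimensions at most 17.
In characteristic 2, the conjecture is checked in
\cite[section 7]{Totaro} for non-quasilinear forms of dimension at most 6.
Theorem \ref{knebusch} is a version of Knebusch's characterization of Pfister
neighbors \cite{Knebusch}. Hoffmann and Laghribi proved that characterization
for certain singular forms with small quasilinear part and showed that it
fails in general \cite{HLTrans}; Scully and Zhu obtained further cases
\cite[section 9]{SZ}. Here the quasilinear part must be allowed to be
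arbitrarily large compared to the rank.

We do not settle either problem for all quadrics. Section \ref{nonregular}
explains where the method stops, and solves both problems within a family of
quadrics of unbounded rank which need not be regular.

\section{Notation}

All fields have characteristic 2. A quadratic form $q$ over $k$ can be written
as $\psi\perp\sigma$, where $\psi$ is nonsingular of dimension $2r$ and
$\sigma=\langle d_1,\ldots,d_s\rangle=\sum d_ix_i^2$ is the restriction
of $q$ to the radical of its polar form $b$. We call $2r$ the {\it rank}
and $\sigma$ the {\it quasilinear part }of $q$. The non-smooth locus
of the projective quadric $X=\{q=0\}$ is the quadric $S=\{\sigma=0\}$
in the projective space of the radical. We write $[d,c]$ for
$dx^2+xy+cy^2$, and $W_q(k)$ for the Witt group of nonsingular forms, which
is killed by 2. A {\it subform }is the restriction of a form to any
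linear subspace.

Let $q$ be anisotropic of dimension at least 2, and put $k(q)=k(X)$.
The {\it first Witt index }$i_1(q)=i_1(X)$ is the largest dimension
of a totally isotropic subspace of $q_{k(q)}$. Anisotropic quasilinear forms
stay anisotropic over separable extensions \cite[Lemma 2.1]{Totaro}.
If $r>0$, then $k(q)/k$ is separable, and so $q_{k(q)}$ is the sum
of $i_1(q)\leq r$ hyperbolic planes and an anisotropic form.

Two anisotropic forms, or their quadrics, are {\it equivalent }if each is
isotropic over the function field of the other. Stably birational quadrics
are equivalent. Of two equivalent quadrics, both or neither are quasilinear
\cite[Lemma 2.2]{Totaro}. If neither is, then each has a smooth point over
the function field of the other, and so (in positive dimension) becomes
rational over that field.

An $(m+1)$-fold {\it Pfister form }is a form
$\langle 1,t_1\rangle_b\otimes\cdots\otimes\langle 1,t_m\rangle_b\otimes[1,a]$.
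It is either anisotropic or hyperbolic. Its {\it neighbors }are the forms
similar to a subform of dimension greater than $2^m$. Two forms are
{\it half-neighbors }if they are similar to the restrictions of an
anisotropic $(m+1)$-fold Pfister form to $V$ and $V^{\perp}$, for some
subspace $V$ of dimension $2^m$.

We use two known theorems. The first part of Theorem \ref{km} is Totaro's
extension \cite[Theorem 5.2]{Totaro} of the Karpenko-Merkurjev theorem
\cite{KM}, and the second part is \cite[Lemma 4.1]{HL}.

\begin{theorem}
\label{km}
Let $q$ and $q'$ be anisotropic forms of dimension at least 2.

(1) If $q'$ is isotropic over $k(q)$, then
$\dim q-i_1(q)\leq \dim q'-i_1(q')$, with equality if and only if $q$ and $q'$
are equivalent.

(2) If $\dim q>2^m$, then $\dim q-i_1(q)\geq 2^m$.
\end{theorem}

The next statement combines the subform theorem \cite[Theorem 22.5]{EKM} with
a case of Fitzgerald's theorem \cite{Fitzgerald}, which Hoffmann and Laghribi
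proved in characteristic 2, singular $q$ included \cite{HLTrans}.

\begin{theorem}
\label{fitz}
Let $q$ be an anisotropic form of dimension at least 2, and let $\Theta$ be
a nonzero anisotropic nonsingular form which is hyperbolic over $k(q)$.
Then $q$ is similar to a subform of $\Theta$. If $\dim\Theta\leq 2\dim q$,
then $\Theta$ is similar to a Pfister form.
\end{theorem}

Let $q$ be an anisotropic neighbor of an $(m+1)$-fold Pfister form $\Pi$.
These theorems have two standard consequences: $i_1(q)=\dim q-2^m$,
and every anisotropic form equivalent to $q$ is again a neighbor of $\Pi$.

\section{Basic properties of regular quadrics}

Call an anisotropic form {\it regular }if its projective quadric is a regular
scheme (possibly empty). We scale forms with nonzero quasilinear part
so that $d_1=1$.

\begin{lemma}
\label{regular}
An anisotropic form $\psi\perp\sigma$ is regular if and only if $\sigma$ is
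regular, and that holds if and only if the differentials of
$d_2,\ldots,d_s$ are linearly independent in $\Omega^1_k$. In that case,
if $s\geq 2$, then $i_1(\sigma)=1$.
\end{lemma}

{\bf Proof. }The quadric $X$ is smooth outside $S$, and $\psi$ vanishes to
order 2 along $S$. So $X$ is regular at a point of $S$ exactly when $S$ is.
The statements about $\sigma$ are in \cite[Lemma 6.6]{Totaro}. \qed

Thus, for $\sigma$ regular, we can fix derivations
$\partial_2,\ldots,\partial_s$ of $k$ with $\partial_jd_i=\delta_{ij}$.
They extend to derivations of any local ring of a smooth $k$-variety.

Regular quasilinear forms are also known as minimal forms; see
\cite{Zemkova} for related similarity theorems. We need to know that they
are determined by their function fields.

\begin{lemma}
\label{rigid}
Let $\sigma$ and $\sigma'$ be equivalent anisotropic quasilinear forms of the
same dimension $s\geq 2$. If $\sigma$ is regular, then $\sigma'$ is similar
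to $\sigma$.
\end{lemma}

{\bf Proof. }By \cite[Theorem 6.5]{Totaro}, we can identify the function
fields of the two quadrics $S$ and $S'$ with one field $\kappa$. If $s=2$,
both forms are similar to the squaring map $\kappa\arrow k$. So let $s\geq 3$,
and write $\sigma'=\langle 1,d_2',\ldots,d_s'\rangle$.

By the conormal sequence, the kernel of
$\Omega^1_k\otimes_k\kappa\arrow\Omega^1_{\kappa}$ is spanned by
$\omega=\sum_{j\geq 2}x_j^2\,\text{d}d_j$, where $x$ is the generic point of
$S$. Likewise it is spanned by $\sum_{j\geq 2}(x_j')^2\,\text{d}d_j'$.
The elements $x_2^2,\ldots,x_s^2$ of $\kappa$ are linearly independent over
$k$, since every quadratic form vanishing on $S$ is a multiple of $\sigma$.
So the smallest $k$-subspace $W\subset\Omega^1_k$ with
$\omega\in W\otimes\kappa$ is the span of the $\text{d}d_j$, which has
dimension $s-1$. It follows that the $\text{d}d_j'$ are another basis
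of $W$. In particular, $S'$ is regular.

The two expressions for the kernel define finite surjective morphisms from $S$
and $S'$ to the projective space $\P^{s-2}$ of lines in $W$, and these agree
at the generic point. So $S$ and $S'$ are both the normalization of
$\P^{s-2}$ in $\kappa$. This gives an isomorphism $S\cong S'$ which preserves
$O(2)$. Over the algebraic closure, $S$ is a double hyperplane $2H$.
Since $H^1(H,O(-1))=0$, we have injections
$\Pic(S)\arrow\Pic(2H)\arrow\Pic(H)$, and so $\Pic(S)$ is torsion-free.
Therefore the isomorphism preserves $O(1)$, which means that it is linear. \qed

\section{Nonsingular completions}

Fix a regular quasilinear form $\sigma=\langle d_1,\ldots,d_s\rangle$ over $k$.
For a field $F\supset k$ and $c\in F^s$, let
$$\theta(c)=[d_1,c_1]\perp\cdots\perp[d_s,c_s].$$
Write $e_i,f_i$ for the standard basis of the $i$th plane, so that $\sigma$
is the subform spanned by the $e_i$. Let $\Sym(M)$ be the group of symmetric
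$s\times s$ matrices with entries in an abelian group $M$. Define an additive
map $\wp:\Sym(F)\arrow F^s$ by
$$\wp(A)_i=A_{ii}+\sum_{j}d_jA_{ij}^2.$$
The following lemma is a finite-dimensional form of part of Kato's
description of the Witt groups in characteristic 2 \cite{Kato}.

\begin{lemma}
\label{kernel}
For $F$ separable over $k$, the map $\theta:F^s\arrow W_q(F)$ is a homomorphism
with kernel $\wp(\Sym(F))$.
\end{lemma}

{\bf Proof. }Additivity follows from
$[d,c]\perp[d,c']\cong[d,c+c']\perp[0,0]$. Since $\sigma_F$ is anisotropic,
a totally isotropic subspace of dimension $s$ in $\theta(c)$ must have a basis
of the form $f_i+\sum_jA_{ij}e_j$. These vectors are orthogonal if and only if
$A$ is symmetric, and they are isotropic if and only if $c=\wp(A)$. \qed

For a nonsingular form $\varphi$, say that $\varphi\perp\sigma$ is
{\it split }over $F$ if it has a totally isotropic subspace of dimension
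$(\dim\varphi)/2$ over $F$.

\begin{lemma}
\label{unramified}
Let $O$ be the local ring of a smooth $k$-variety at a point of codimension 1,
with fraction field $F$. Let $\varphi$ be a nonsingular form over $k$ such
that $\varphi\perp\sigma$ is split over $F$. Then $\varphi_F=\theta(c)$ in
$W_q(F)$ for some $c\in O^s$.
\end{lemma}

{\bf Proof. }Let $\dim\varphi=2n$. The given isotropic subspace meets
$O^{2n}\oplus O^s$ in a direct summand $L$ of rank $n$. We claim that the
projection $L\arrow O^{2n}$ is injective modulo the maximal ideal $\m$.
Indeed, let $(y,z)\in L$ with $y\equiv 0\pmod{\m}$. Then
$\sigma(z)=\varphi(y)$ lies in $\m^2$. Applying $\partial_j$ gives
$z_j^2\in\m$ for $j\geq 2$, and then $z_1^2\in\m$ as well. This proves the
claim.

So, for a basis $(y_a,z_a)$ of $L$, the vectors $y_1,\ldots,y_n$ span
a Lagrangian direct summand for the polar form of $\varphi$. Extend them to
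a symplectic basis $y_a,w_a$ of $O^{2n}$. Put
$$g_i=\sum_a (z_a)_i\,w_a,\qquad c_i=\varphi(g_i)\in O.$$
In $\varphi\perp\theta(c)$, the vectors $g_i+f_i$ are isotropic, orthogonal to
each other, and orthogonal to $L$. Together with $L$ they span a space
of dimension $n+s$. So $\varphi\perp\theta(c)$ is hyperbolic over $F$. \qed

Our aim will be to make $c$ constant. The next lemma shows what that
achieves. It follows the way Hoffmann and Laghribi use Fitzgerald's theorem
in \cite{HLTrans}.

\begin{lemma}
\label{constant}
Let $q=\psi\perp\sigma$ be anisotropic and let $q'=\psi'\perp\sigma$, where
$\psi\neq 0$ and $\psi'$ are nonsingular and $\dim\psi'\leq\dim\psi$.
Suppose that $\psi+\psi'=\theta(c)$ in $W_q(k(q))$ for some $c\in k^s$.
Then $q$ is a Pfister neighbor, or $q\cong q'$, or $q$ and $q'$ are
half-neighbors. In particular, $q$ is a Pfister neighbor
if $\dim\psi'<\dim\psi$.
\end{lemma}

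{\bf Proof. }The form $\Theta=\psi\perp\psi'\perp\theta(c)$ over $k$ has
dimension $\dim q+\dim q'\leq 2\dim q$. It restricts to $q$ on a subspace $V$
and to $q'$ on $V^{\perp}$.

Suppose that $\Theta$ is hyperbolic, with a totally isotropic subspace $L$ of
half its dimension. Since $V\cap L=0$, we have $\dim q=\dim q'$, and $V$ is
a complement to $L$. So is $V^{\perp}$, because
$V^{\perp}\cap L=(V+L)^{\perp}$. Projection along $L$ gives an isomorphism
$v\mapsto v'$ from $V$ to $V^{\perp}$. It is an isometry,
as $0=\Theta(v+v')=q(v)+q'(v')$.

Otherwise, Theorem \ref{fitz} shows that the anisotropic part $\Theta_{\an}$
is similar to a Pfister form and has a subform similar to $q$.
If $\dim\Theta_{\an}<2\dim q$, then $q$ is a Pfister neighbor. If not, then
$\Theta$ is anisotropic of dimension $2\dim q$, and $q$ and $q'$ are
half-neighbors. \qed

\section{Descent from the function field of a regular quadric}

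In this section $q=\psi\perp\sigma$ is a regular anisotropic form of positive
rank and of dimension at least 3. Let $X$ be its quadric, $S$ the non-smooth
locus, and $F=k(X)$. Let $G\subset W_q(k)$ be the group of classes $\varphi$
such that $\varphi_F\in\theta(O_{X,D}^s)$ for every prime divisor $D$ in $X$.
Let $G_0\subset G$ be the subgroup of classes with $\varphi_F\in\theta(k^s)$.
Since $X$ is smooth in codimension 1, Lemma \ref{unramified} shows that
$\varphi$ belongs to $G$ whenever $\varphi\perp\sigma$ is split over $F$.

\begin{theorem}
\label{descent}
(1) If $X$ has rank at least 4, then $G=G_0$.

(2) If $X$ has rank 2 and $s\geq 2$, then $G/G_0$ has order at most 2.

(3) If in case (2) the quadric $X$ has a smooth point over $k(S)$,
then $G=G_0$.
\end{theorem}

The proof uses the Cousin complex of $O_X$,
$$F\arrow\bigoplus_D F/O_{X,D}\stackrel{\delta}{\arrow}
\bigoplus_z H^2_z(O_X)\arrow\cdots,$$
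where $z$ runs over the points of codimension 2. Since $X$ is
Cohen-Macaulay, this is the complex of global sections of a flasque
resolution of $O_X$ \cite[Chapter IV, section 2]{Hartshorne}. We call the
elements of the second term {\it polar parts}. Because $H^1(X,O)=0$,
a polar part $A$ comes from a rational function if and only if $\delta_zA=0$
for all $z$. The complex is functorial for maps of sheaves of abelian groups.
So $\delta$ commutes with $\wp:\Sym(O_X)\arrow O_X^s$.

We recall how to compute at a point $z$ of codimension 2. Let $O=O_{X,z}$,
with maximal ideal $\m=(u,v)$ and residue field $\kappa$. Then
$$H:=H^2_z(O_X)=O[1/uv]/(O[1/u]+O[1/v]).$$
Choose an isomorphism $\widehat{O}\cong\kappa[[u,v]]$; the coefficient field
need not contain $k$. The monomials $u^{-a}v^{-b}$ with $a,b\geq 1$ form
a $\kappa$-basis of $H$. The {\it order }of a nonzero element is the largest
value of $a+b$ which occurs in it, and so it is at least 2. We give $0$ the
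order $-\infty$. Squaring doubles the order, and multiplication by an element
of $O$ does not increase it. A derivation of $O$ acts on $H$ and increases
the order by at most 1.

The next lemma amounts to a purity statement for torsors under the unipotent
group $\ker(\wp)$. See \cite{BCS} for purity theorems for other wound
unipotent groups.

\begin{lemma}
\label{smoothpoint}
If $X$ is smooth at $z$, then $\wp:\Sym(H)\arrow H^s$ is injective.
\end{lemma}

{\bf Proof. }Suppose that $\wp(A)=0$. Applying the derivations $\partial_j$,
we find that
$$A_{ij}^2=\partial_jA_{ii}\quad (j\geq 2),\qquad
A_{i1}^2=A_{ii}+\sum_{j\geq 2}d_j\,\partial_jA_{ii}.$$
If $A\neq 0$ and $n$ is the largest order of an entry of $A$, it follows that
$2n\leq n+1$. But $n\geq 2$. \qed

For the next two lemmas, let $X$ have rank 2 and $s\geq 2$. Write
$\psi=\alpha u^2+uv+\beta v^2$ and work in the affine chart $x_1=1$, where
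$X$ has the equation
$$\sigma(x)=\psi(u,v).$$
The only non-smooth point of codimension 2 is the generic point $\xi$ of $S$.
Let $O=O_{X,\xi}$. Its maximal ideal is $(u,v)$ and its residue field is
$\kappa=k(S)$. Let $\bar{x}\in\kappa^s$ be the image of $x$.
By Lemma \ref{regular}, $\bar{x}$ spans the space of isotropic vectors of
$\sigma_{\kappa}$. So $\langle d_2,\ldots,d_s\rangle$ is anisotropic
over $\kappa$.

\begin{lemma}
\label{singularpoint}
At the point $\xi$, the kernel of $\wp:\Sym(H)\arrow H^s$ has at most
2 elements.
\end{lemma}

{\bf Proof. }Let $A\neq 0$ be in the kernel. Write
$A_{ij}=\mu_ix_j+\gamma_{ij}$ with $\mu_i=A_{i1}$, so that $\gamma_{i1}=0$.
The equation $\wp(A)=0$ becomes
$$A_{ii}=\psi(u,v)\mu_i^2+\sum_{j\geq 2}d_j\gamma_{ij}^2.$$
Let $m_i$ be the order of $\mu_i$, and $g_i$ the largest order of the
$\gamma_{ij}$. Since $\langle d_2,\ldots,d_s\rangle$ is anisotropic over
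$\kappa$, the sum over $j$ has order exactly $2g_i$, and its monomials of that
order have even exponents. The term $\psi\mu_i^2$ has order exactly $2m_i-2$.
If it is nonzero, then it contains a monomial of that order with odd
exponents, coming from the term $uv$ of $\psi$. So the leading parts cannot
cancel, and $A_{ii}$ has order $\max(2g_i,2m_i-2)$.

Let $n\geq 2$ be the largest of all the $m_i$ and $g_i$. Each $A_{ii}$ has
order at most $n$, and so $2g_i\leq n$ and $2m_i-2\leq n$ for all $i$.
This forces $n=2$ and $\gamma_{ij}=0$. Since $A$ is symmetric, we get
$A_{ij}=\nu\bar{x}_i\bar{x}_j/uv$ for some $\nu\in\kappa^*$. Finally,
$\wp(A)_1=(\nu+\nu^2)/uv$, and so $\nu=1$. \qed

\begin{lemma}
\label{scroll}
Suppose that $X$ has a smooth point over $\kappa$. Then there is a symmetric
matrix $A$ of polar parts on $X$ with $\wp(A)=0$ and $\delta_{\xi}A\neq 0$.
\end{lemma}

{\bf Proof. }The matrix $A$ will be supported on the divisor swept out by the
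line joining $\xi$ to the given point. Write that point as $(u_0,v_0,p)$ with
$(u_0,v_0)\neq 0$ and $p\in\kappa^s$. After adding a multiple of $\bar{x}$
to $p$, we have $p_1=0$. The line $(Tu_0,Tv_0,\bar{x}+Tp)$ lies in
$X_{\kappa}$. It defines a local homomorphism of $k$-algebras
$$\phi:O\arrow\kappa[T]_{(T)},$$
which is the identity on residue fields and surjective on cotangent spaces.
So $\phi$ extends to a surjection $\widehat{O}\arrow\kappa[[T]]$, whose kernel
is generated by an element $h_0\notin\m^2$. The kernel of $\phi$ on $O$ is not
$\m$, and it is not zero, since $\kappa(T)$ has transcendence degree
$\dim X-1$. So it is generated by a prime element $h$, which defines a prime
divisor $\Delta\subset X$. Since $O/(h)$ is excellent, $h$ factors in
$\widehat{O}$ as a product $h_0h_1\cdots h_l$ of distinct primes (after
changing $h_0$ by a unit), and $\kappa((T))$ is separable over $k(\Delta)$.

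We first show that the inclusion $k(\Delta)\subset\kappa(T)$ is an equality.
By separability, $\sigma$ is isotropic over $k(\Delta)$. But its isotropic
vectors over $\kappa(T)$ are the multiples of $\bar{x}$, and $\bar{x}_1=1$.
So $k(\Delta)$ contains the coordinates of $\bar{x}$, hence the field $\kappa$.
It also contains $Tu_0$ and $Tv_0$, hence $T$.

The branches $h_i$ correspond bijectively to the discrete valuations $w_i$ of
$\kappa(T)$ given by the maximal ideals of the normalization of $O/(h)$.
Here $w_0$ is the $T$-adic valuation. We claim that for $i\geq 1$ the residue
field $\kappa_i$ of $w_i$ has even degree over $O/\m$. Suppose that the degree
is odd. By Springer's theorem, $\langle d_2,\ldots,d_s\rangle$ is anisotropic
over $\kappa_i$. So $S$ has only one $\kappa_i$-point, and it lies over the
generic point of $S$. The point $\bar{x}\in S(\kappa(T))$ must specialize
to it at $w_i$. Therefore $w_i$ is trivial on the subfield $\kappa$ of
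$\kappa(T)$. Since $w_i$ is positive on $\phi(u)=Tu_0$ and $\phi(v)=Tv_0$,
we have $w_i(T)>0$. So $i=0$, proving the claim.

For coprime $f,g\in\widehat{O}$, write $(f\cdot g)$ for the length of
$\widehat{O}/(f,g)$. The number $(h_i\cdot g)$ is a multiple of
$[\kappa_i:O/\m]$, as one sees on the normalization of the branch. Thus
\begin{equation}
\label{even}
(h_i\cdot g)\text{ is even for all }i\geq 1\text{ and all }g
\text{ prime to }h_i.
\end{equation}

Clearing denominators, choose $\eta\in O^s$ with $\phi(\eta)=\phi(\eta_1)\bar{x}$
and $\phi(\eta_1)\neq 0$. Then $\sigma(\eta)=hg$ for some $g\in O$. We next
show that $g$ is prime to $h$ and that $(h\cdot g)$ is odd. Let
$\zeta\in\widehat{O}^s$ be a lift of the constant vector
$\bar{x}\in\kappa[[T]]^s$. Then $\sigma(\zeta)=h_0g_0$ for some $g_0$.
Since $\zeta\equiv x\pmod{\m}$, the power series
$$\sigma(\zeta)=\psi(u,v)+\sigma(\zeta-x)$$
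lies in $\m^2$, and its coefficient of $uv$ is 1. So $g_0\in\m$, the linear
terms of $h_0$ and $g_0$ are independent, and $(h_0\cdot g_0)=1$. From
$\eta\equiv\eta_1\zeta\pmod{h_0}$ we get
$\sigma(\eta)\equiv\eta_1^2\sigma(\zeta)\pmod{h_0^2}$, that is,
$$h_1\cdots h_l\,g\equiv\eta_1^2g_0\pmod{h_0}.$$
Hence $\phi(g)\neq 0$, so that $g$ is prime to $h$, and
$(h_0\cdot g)+\sum_{i\geq 1}(h_0\cdot h_i)$ is odd. By (\ref{even}),
$(h_0\cdot g)$ is odd. By (\ref{even}) again, so is
$(h\cdot g)=\sum_{i\geq 0}(h_i\cdot g)$.

The matrix $(\eta_i\eta_j/\sigma(\eta))$ in $\Sym(F)$ is killed by $\wp$.
Let $A$ be its polar part along $\Delta$, and zero along all other divisors.
Then $\wp(A)=0$. Suppose that $\delta_{\xi}A=0$. By exactness of the Cousin
complex of $O$, we can then write $\eta_i^2/hg=a_i/h+b_i/g$ with
$a_i,b_i\in O$. That is, $\eta_i^2\in(h,g)$ for all $i$.
Apply $\partial^2/\partial u\,\partial v$ to the equation
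$hg=\sum d_i\eta_i^2$ in $\kappa[[u,v]]$. The right side stays in $(h,g)$,
because derivations kill squares. So the Jacobian $J=h_ug_v+h_vg_u$ is zero in
the algebra $\Lambda=\kappa[[u,v]]/(h,g)$. But for a finite complete
intersection such as $\Lambda$, there is a linear form
$\rho:\Lambda\arrow\kappa$ with
$\text{tr}_{\Lambda/\kappa}(\lambda)=\rho(J\lambda)$ for all $\lambda$
\cite{SS}. Taking $\lambda=1$ shows that $\dim_{\kappa}\Lambda=(h\cdot g)$
is even, a contradiction. \qed

{\bf Proof }(Theorem \ref{descent}).
Let $\widetilde{G}$ be the group of triples $(\varphi,c,A)$ such that
$\varphi\in G$, $c\in F^s$, $\varphi_F=\theta(c)$, and $A$ is a symmetric
matrix of polar parts with $\wp(A)$ equal to the polar part of $c$.

The projection $\widetilde{G}\arrow G$ is surjective. Indeed, given $\varphi$,
choose any $c$ with $\varphi_F=\theta(c)$. For each of the finitely many
divisors $D$ where $c$ has a pole, the definition of $G$ and Lemma
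\ref{kernel} give $A_D\in\Sym(F)$ with $c+\wp(A_D)\in O_{X,D}^s$.
Take $A_D=0$ for the other divisors.

For any triple in $\widetilde{G}$ and any point $z$ of codimension 2, we have
$\wp(\delta_zA)=\delta_z\wp(A)=0$. So $\delta_zA=0$ at all smooth points $z$,
by Lemma \ref{smoothpoint}. Suppose that $\delta_zA=0$ for every $z$. Then $A$
is the polar part of some $B\in\Sym(F)$. The vector $c+\wp(B)$ has no poles
on $X$, and so it lies in $k^s$. Since $\varphi_F=\theta(c+\wp(B))$,
we conclude that $\varphi\in G_0$. This proves (1), because a quadric of rank
at least 4 is smooth in codimension 2.

In case (2), $\delta_{\xi}$ is a homomorphism from $\widetilde{G}$ to a group
of order at most 2, by Lemma \ref{singularpoint}. We have shown that its
kernel maps into $G_0$, and so $G/G_0$ has order at most 2. In case (3),
Lemma \ref{scroll} gives a triple $(0,0,A)$ outside the kernel. So the kernel
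maps onto $G$, and $G=G_0$. \qed

\section{Subquadrics of a Pfister quadric}

We also need birational maps for the forms which come out of Lemma
\ref{constant}. As in Ahmad-Ohm \cite{AO} and \cite[Lemma 7.1]{Totaro}, we
use multiplicativity to fiber a quadric by linear spaces. In characteristic 2,
the multiplication can be taken to be that of a field.

\begin{lemma}
\label{pfister}
Let $\Pi$ be an anisotropic $(m+1)$-fold Pfister form over $k$.

(1) There is a variety $B$ such that the quadric of every neighbor of $\Pi$ of
dimension $2^m+i$ is birational to $B\times\P^{i-1}$.

(2) Two non-quasilinear half-neighbors in $\Pi$ have birational quadrics.
\end{lemma}

{\bf Proof. }Write
$\Pi=\langle 1,t_1\rangle_b\otimes\cdots\otimes\langle 1,t_m\rangle_b
\otimes[1,a]$. Since $\Pi$ is anisotropic, the field
$E=k(\sqrt{t_1},\ldots,\sqrt{t_m})$ has degree $2^m$. Let $\ell:E\arrow k$ be
the coefficient of 1 in the monomial basis. Then $\Pi$ is the form
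$$\Pi(y,w)=ay^2+\ell(yw)+w^2$$
on $E\oplus E$. View $E$ as an affine space over $k$, and let $B\subset E$ be
the hypersurface $a+\ell(e)+e^2=0$. It is smooth, and it is integral because it
is open in the anisotropic quadric of $k\oplus E$. For a field $F\supset k$
and $e\in B(F)$, the subspace
$$L_e=\{(y,ey):y\in E\otimes_kF\}$$
is totally isotropic of dimension $2^m$.

Let $V\subset E\oplus E$ be a non-quasilinear subspace, with quadric $X_V$.
On the open set $U\subset X_V$ where $y^2\neq 0$, we have a morphism $e=w/y$
to $B$. Its fiber over $e\in B(F)$ is the open subset $y^2\neq 0$ of the
projective space $\P(V_F\cap L_e)$. If $F/k$ is separable, then $E\otimes_kF$
is a field, and so every $F$-point of $X_V$ lies in $U$. In particular, $U$
contains the generic point. Let $\Sigma_V\subset B$ be the closure of the image
of $U$. Then $k(\Sigma_V)$ is separable over $k$, and $X_V$ is birational to
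the product of $\Sigma_V$ with a projective space. Moreover, a point
$e\in B(F)$ with $F/k$ separable and $V_F\cap L_e\neq 0$ lies in $\Sigma_V$.

If $\dim V>2^m$, then $V$ is not quasilinear and meets every $L_e$. Taking $e$
to be the generic point of $B$ gives $\Sigma_V=B$, which proves (1).

If $\dim V=2^m$, then $V_F^{\perp}\cap L_e=(V_F+L_e)^{\perp}$ has the same
dimension as $V_F\cap L_e$. Applying this at the generic points of $\Sigma_V$
and $\Sigma_{V^{\perp}}$ shows that these two varieties are equal. Since the
two quadrics have the same dimension, (2) follows. \qed

\section{Regular quadrics and the quadratic Zariski problem}

We begin with the two classification theorems.

\begin{theorem}
\label{ranktwo}
Let $q$ be a regular anisotropic form of rank 2, and let $q'$ be any
anisotropic form equivalent to $q$. Then $q$ and $q'$ are similar, or neighbors
of the same Pfister form, or half-neighbors. In particular, if $\dim q$ is not
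of the form $2^m$ or $2^m+1$, then $q'$ is similar to $q$.
\end{theorem}

{\bf Proof. }Write $q=\psi\perp\sigma$ with $\dim\sigma=s$. If either of $q$
and $q'$ is a Pfister neighbor, then both are neighbors of the same Pfister
form, and $\dim q=2^m+1$ because $i_1(q)=1$. This is the case if $s\leq 1$.
So let $s\geq 2$. Let $X$ and $Y$ be the quadrics of $q$ and $q'$, let
$\kappa=k(\sigma)$, and let $G$ and $G_0$ be the groups attached to $X$.
We have $\psi\in G$, since $q$ is isotropic over $k(X)$.

If $X$ has a smooth point over $\kappa$, then $\psi\in G_0$ by Theorem
\ref{descent}(3). So $q$ is a Pfister neighbor, by Lemma \ref{constant} with
$\psi'=0$.

Suppose from now on that $X$ has no smooth point over $\kappa$. We first
determine the shape of $q'$. Let it have rank $2r'>0$ and quasilinear part
$\sigma'$ of dimension $s'$. By Theorem \ref{km},
$2r'+s'-i_1(q')=s+1$. In particular $\dim q'\geq 4$, and $Y$ is geometrically
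integral. Since $X$ is regular at the generic point of its non-smooth locus
and there is a rational map $X\dashrightarrow Y$, the Lang-Nishimura lemma
shows that $Y$ has a $\kappa$-point. That point is not smooth. Otherwise
$Y_{\kappa}$ would be rational, and so $Y(\kappa)$ would be dense, as
$\kappa$ is infinite. A rational map $Y\dashrightarrow X$ takes the generic
point into the smooth locus, because $\sigma$ is anisotropic over $k(Y)$,
and we would obtain a smooth $\kappa$-point of $X$.

So $\sigma'$ is isotropic over $k(\sigma)$. By Theorem \ref{km} and Lemma
\ref{regular}, $s-1\leq s'-i_1(\sigma')$. Since $i_1(q')\leq r'$, we get
$$s+1\geq r'+s'\geq r'+s-1+i_1(\sigma')\geq s+1.$$
Therefore $r'=1$, $s'=s$, and $i_1(\sigma')=1$. By the equality case of
Theorem \ref{km}, $\sigma$ and $\sigma'$ are equivalent. By Lemma \ref{rigid},
they are similar. So, after scaling, $q'=\psi'\perp\sigma$ with $\psi'$
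nonsingular of dimension 2.

Since $q'$ is isotropic over $k(X)$, we have $\psi'\in G$. By Theorem
\ref{descent}(2), at least one of $\psi$, $\psi'$ and $\psi+\psi'$ lies in
$G_0$. If $\psi$ or $\psi+\psi'$ does, then Lemma \ref{constant} completes the
proof. Suppose that $\psi'=\theta(c)$ over $k(X)$ with $c\in k^s$. The field
$k(X\times Y)$ contains $k(X)$ and is purely transcendental over $k(Y)$.
So $\psi'=\theta(c)$ over $k(Y)$ as well. Lemma \ref{constant}, applied
to $q'$, then shows that $q'$ is a Pfister neighbor. \qed

The second form need not have rank 2. For example, over $\F_2(a,c,d)$ the
regular form $[1,a]\perp\langle c,d,cd\rangle$ is equivalent to
$[1,a]\perp c[1,a]\perp\langle d\rangle$, whose quadric is smooth.

\begin{theorem}
\label{knebusch}
Let $q$ be a regular anisotropic form of rank at least 4. If the anisotropic
part of $q_{k(q)}$ is defined over $k$, then $q$ is a Pfister neighbor.
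\end{theorem}

{\bf Proof. }Write $q=\psi\perp\sigma$ and $F=k(q)$. The anisotropic part of
$q_F$ has quasilinear part $\sigma_F$. So it is isomorphic to
$(\psi'\perp\sigma)_F$ for a nonsingular form $\psi'$ over $k$, with
$\dim\psi'<\dim\psi$. Since $\psi'\perp\psi'$ is hyperbolic,
$\psi'\perp\psi\perp\sigma$ is split over $F$. Thus $\psi+\psi'$ lies in $G$,
which equals $G_0$ by Theorem \ref{descent}(1). Now apply Lemma
\ref{constant}. \qed

Here is the main result. It solves the quadratic Zariski problem for every pair
of quadrics of which one satisfies the hypothesis.

\begin{theorem}
\label{main}
Let $X=\{q=0\}$ be a regular anisotropic quadric over a field $k$ of
characteristic 2. Suppose that the anisotropic part of $q_{k(q)}$ is defined
over $k$. (This always holds if $X$ has rank at most 2, or if $X$ has rank 4
and $i_1(X)>1$.) Let $X'$ be any subquadric of $X$ of codimension $i_1(X)-1$.
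Then every anisotropic quadric $Y$ equivalent to $X$, including $X$ itself,
is birational to $X'\times\P^{i_1(Y)-1}$ over $k$. In particular, if $Y$ has
the same dimension as $X$, then $Y$ is birational to $X$.
\end{theorem}

{\bf Proof. }In the cases listed in parentheses, the anisotropic part of
$q_{k(q)}$ is that of $\sigma_{k(q)}$, which is given by a subset of the
coefficients $d_i$. So the hypothesis does hold there.

For $X$ of rank 0, the theorem is contained in
\cite[Theorems 6.4 and 6.5]{Totaro}. Next, suppose that $q$ is a neighbor of an
$(m+1)$-fold Pfister form. Then $X'$ and $Y$ are defined by neighbors of the
same form, of dimensions $2^m+1$ and $2^m+i_1(Y)$, and the result follows from
Lemma \ref{pfister}(1). By Theorem \ref{knebusch}, this covers all $X$ of rank
at least 4. There remains the case where $q$ has rank 2 and is not a Pfister
neighbor. Then $X'=X$. By Theorem \ref{ranktwo} and Lemma \ref{pfister}(2),
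$Y$ is birational to $X$, and $i_1(Y)=1$ by Theorem \ref{km}. \qed

\begin{corollary}
\label{ruled}
A regular anisotropic quadric of rank at most 4 over a field of
characteristic 2 is ruled if and only if its first Witt index is greater
than 1. In that case it is ruled over a subquadric.
\end{corollary}

{\bf Proof. }If $i_1(X)>1$, apply Theorem \ref{main} with $Y=X$. If
$i_1(X)=1$, then $X$ is not ruled by \cite[Corollary 3.2]{Totaro}. \qed

\section{Quadrics which are not regular}
\label{nonregular}

Theorem \ref{knebusch} is false without regularity, as Hoffmann and Laghribi's
work shows \cite{HLTrans}. For instance,
$\langle 1,t\rangle_b\otimes([1,a]\perp\langle c,d\rangle)$ over
$\F_2(a,c,d,t)$ has rank 4 and first Witt index 2. It is not a Pfister
neighbor, since it is singular of dimension 8. So a proof of Theorem
\ref{main} for non-regular quadrics would need more than Lemma \ref{pfister}.
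We have not found one. The Zariski problem for non-regular quadrics of rank 2,
and for regular quadrics of rank 4 with first Witt index 1, is left open here.

There is, however, a family in which neither the rank nor regularity matters.
Let $k_0$ be a field of characteristic 2, let $E$ be a finite extension field
with $E^2\subset k_0$, and let $\ell:E\arrow k_0$ be any linear form.
Over $k=k_0(t,t')$, consider the form
$$Q(y,w)=ty^2+\ell(yw)+t'w^2$$
on $(E\oplus E)\otimes_{k_0}k$. It is anisotropic, as one sees from the terms
of top degree in $t$ and $t'$. For a $k_0$-subspace $V\subset E\oplus E$ of
dimension at least 2, let $X_V$ be the quadric over $k$ defined by $Q$ on
$V_k$. These quadrics have unbounded rank. As $E$ varies, the subspaces of
$E\oplus 0$ give all the anisotropic quasilinear quadrics which come
from $k_0$.

\begin{theorem}
\label{family}
If $X_V$ and $X_W$ are equivalent, then there is a variety $Z$ over $k$ such
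that $X_V$ is birational to $Z\times\P^{i_1(X_V)-1}$ and $X_W$ is birational to
$Z\times\P^{i_1(X_W)-1}$. Thus the ruledness conjecture holds for every $X_V$,
and the quadratic Zariski problem has a positive answer for every pair
$X_V$, $X_W$.
\end{theorem}

{\bf Proof. }If $V$ or $W$ lies in an $E$-line, then both quadrics are
quasilinear and \cite[Theorem 6.5]{Totaro} applies. Assume that this is not
the case. Let $F=k_0(\P(V))$, and let $e=w/y$ be the ratio of the coordinates
of the generic point, in the field $E\otimes_{k_0}F$. Then $e\notin E$,
and so $e^2\in F$ is transcendental over $k_0$. Where $y^2\neq 0$, the
hypersurface $Q=0$ in $\A^2\times\P(V)$ is the graph of $t=t'e^2+\ell(e)$.
This graph dominates $\A^2$, and so $k(X_V)=F(t')$. Over that field,
$$Q(y',w')=t'(w'+ey')^2+\ell\big(y'(w'+ey')\big).$$
So $L_e=\{w'=ey'\}$ is totally isotropic. Conversely, a totally isotropic
subspace of $W\otimes F(t')$ specializes at $t'=\infty$ to a subspace of $W_F$
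of the same dimension on which $(w'+ey')^2$ vanishes. That subspace lies
in $L_e$. Therefore the largest dimension of a totally isotropic subspace
of $W$ over $k(X_V)$ is $\dim(W_F\cap L_e)$. In the same way,
$i_1(X_V)=\dim(V_F\cap L_e)$.

Let $\Sigma_V$ be the closure of the image of $e:\P(V)\dashrightarrow E$.
The generic fiber of this map is open in $\P(V\cap L_e)$. So $k(X_V)$ is purely
transcendental of degree $i_1(X_V)-1$ over $k_0(\Sigma_V)(t')$. The latter field
contains $k$ via $t=t'e^2+\ell(e)$, and as an extension of $k$ it depends only
on the subvariety $\Sigma_V$ of $E$. Since $X_W$ is isotropic over $k(X_V)$,
we have $W_F\cap L_e\neq 0$, and so $\Sigma_V\subset\Sigma_W$. By symmetry the
two are equal. Take $Z$ to be a model of $k_0(\Sigma_V)(t')$ over $k$. \qed

\end{document}
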